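\documentclass[a4paper,leqno]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\textsl{#1}}

\title[On distance algebras of groups]{On distance algebras of groups and weight-reducing rewriting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The distance algebra of a graph is monomial exactly when shortest paths are unique. We note the analogue for weighted word metrics, and we determine the groups presented by finite convergent weight-reducing rewriting systems. They are the finitely generated virtually free groups with no subgroup $\ZZ\times C_p$, $p$ prime. The same groups are the finitely generated subgroups of groups with a finite convergent length-reducing system, and each has such a system after taking a free product with a free group. Thus the necessary conditions found by Diekert and by Madlener and Otto in the 1980s are sufficient for weight-reducing systems, and sufficient up to a free factor for length-reducing ones.
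\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The distance algebra of a finite quasi-metric space, defined by Asao and Ivanov \cite{AI24}, records when the triangle inequality is an equality. Chan and Xing \cite{CX26} recently developed a dictionary between the geometry of a graph and the structure of this algebra. Two of its entries have analogues here: the algebra is the special fiber of a tiled order whose exponents are the distances, and it is monomial exactly when shortest paths are unique. For invariant distances on a group, asking for a finitely presented monomial algebra is equivalent to an old question about string rewriting.

The question is to describe algebraically the groups presented by a finite convergent system whose rules make words smaller; see \cite{MO87,MO89} and the introduction of \cite{EP22}. Size is measured by length or, more flexibly, by giving each letter a positive weight. For length-reducing systems, Diekert \cite{Die87} showed that the group is virtually free, and Madlener and Otto \cite{MO88} showed that elements of infinite order have cyclic centralizers. The characterizations in the literature all restrict the lengths of the rules, and all give the \emph{plain} groups, that is, the free products of finitely many finite and infinite cyclic groups (Table~\ref{tab}). Madlener and Otto \cite{MO87} conjectured the same answer without the restriction; see also \cite[Open Problem~41]{Kf26}. The nearest non-plain example we know in the literature is Carvalho's \cite{Ca26}, in which two vertices may be joined by two geodesics.

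Our main result settles the question for weight-reducing systems.

\begin{thm}\textnormal{(see Theorem~\ref{thm:main})}\label{thm:A}
The following conditions on a group $\Gamma$ are equivalent.
\begin{enumerate}
\item $\Gamma$ is presented by a finite convergent weight-reducing rewriting system.
\item For some weighted alphabet, the distance algebra of $\Gamma$ is defined by finitely many monomial relations.
\item $\Gamma$ is finitely generated and virtually free, and has no subgroup $\ZZ\times C_p$ with $p$ prime.
\end{enumerate}
\end{thm}

For length-reducing systems we obtain the answer up to a free factor.

\begin{thm}\textnormal{(see Theorem~\ref{thm:main})}\label{thm:B}
The conditions above are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{3}
\item For some $n\geq0$, the group $\Gamma*F_n$ is presented by a finite convergent length-reducing system.
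\item $\Gamma$ is a finitely generated subgroup of a group presented by such a system.
\end{enumerate}
\end{thm}

So the class of groups in question is much larger than the conjectured one; it contains $\mathrm{PGL}_2(\ZZ)$, for instance. We do not determine when one can take $n=0$ in (4), and our results say nothing about length-reducing systems on inverse-closed alphabets.

\begin{table}[htbp]
\centering
\caption{Groups presented by finite convergent systems.}\label{tab}
\small
\begin{tabular}{l|l|l}
systems & groups & source\\ \hline
length-reducing, left sides of length $2$ & plain & \cite{AMO86}\\
length-reducing, right sides of length $\leq1$ & plain & \cite{EiP19}\\
length-reducing, inverse-closed, left sides of length $\leq3$ & plain & \cite{EP22}\\ \hline
weight-reducing & condition (3) & Theorem~\ref{thm:A}\\
length-reducing, up to a free factor & condition (3) & Theorem~\ref{thm:B}
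\end{tabular}
\end{table}

The main work is the implication $(3)\Rightarrow(2)$, and it is combinatorial. We build a weighted digraph on which $\Gamma$ acts freely, and then identify its vertex orbits to obtain a Cayley digraph. The identification creates new paths, and the weights are chosen so that none of them is shortest. Several tools are borrowed. The vertices are higher blocks in the sense of symbolic dynamics \cite{LM95}. Marker words were used to construct weight-reducing systems in \cite{DKRW15}. Subdivision was used to produce geodetic Cayley graphs of free products in \cite{AEPT25}, and Lemma~\ref{lem:ladder} is a directed version of the ladder argument of \cite{EPT23}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} sets up the dictionary and the facts we need about trees. Section~\ref{sec:elem} contains three general results on weighted alphabets. Section~\ref{sec:X} constructs the digraph, and Section~\ref{sec:main} passes to the group and proves the theorems.

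\medskip
\noindent\textbf{Conventions and notation.}
We fix a field $\Bbbk$. Subwords are contiguous. We write $F_n$ for the free group of rank $n$, $C_p$ for the cyclic group of order $p$, and $s^+=\max\{s,0\}$.

\medskip
\noindent\textbf{Use of AI.}
This paper was written by an AI model. The proofs have not been refereed or formally verified.

\section{Preliminaries}\label{sec:prelim}

\subsection{Distance algebras of groups}

\begin{dfn}
A \defn{weighted alphabet} for $\Gamma$ is a finite set $S$ with a weight function $w\colon S\to\mathbb Q_{>0}$ and a map $S\to\Gamma$ whose image generates $\Gamma$ as a monoid. Every word then has a weight and a \defn{value} in $\Gamma$. Let $|g|$ be the least weight of a word with value $g$, and put $d(g,h)=|g^{-1}h|$.

A word with value $g$ is \defn{geodesic} if it has weight $|g|$. The alphabet is \defn{geodetic} if every element has exactly one geodesic word. An \defn{obstruction} is a non-geodesic word all of whose proper subwords are geodesic.
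\end{dfn}

Rescaling $w$ does not affect which words are geodesic, so we may assume that the weights are integers. The analogue of the tiled order of \cite[Subsection~2.3]{CX26} is then
\[
\Lambda_S=\bigoplus_{g\in\Gamma}x^{|g|}\,\Bbbk[x]\,g\ \subseteq\ \Bbbk[x]\Gamma .
\]
The \defn{distance algebra} is its special fiber $\Sigma_S=\Lambda_S/x\Lambda_S$. It has a basis $(b_g)_{g\in\Gamma}$, with $b_gb_h=b_{gh}$ if $|gh|=|g|+|h|$ and $b_gb_h=0$ otherwise. There is a surjection $\Bbbk\langle S\rangle\to\Sigma_S$ sending a geodesic word with value $g$ to $b_g$ and every other word to $0$. Let $I_S$ be its kernel.

\subsection{Rewriting systems}

A rewriting system on $S$ is a set of rules $\ell\to r$ between words. It is \defn{convergent} if it is terminating and confluent, and \defn{weight-reducing} if $w(\ell)>w(r)$ for every rule. When all weights are $1$ it is called \defn{length-reducing}. Presentations are monoid presentations. The next statement extends the observation of \cite[Subsection~7.1]{CX26} on geodetic graphs.

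\begin{prop}\label{prop:dict}
The following are equivalent for a weighted alphabet $S$.
\begin{enumerate}
\item Some finite convergent weight-reducing system on $S$ presents $\Gamma$ via the given map.
\item $S$ is geodetic and has finitely many obstructions.
\item $I_S$ is generated by finitely many words.
\end{enumerate}
\end{prop}

\begin{proof}
Under (1), every element has one irreducible word, and all other words with that value are heavier. So $S$ is geodetic, and every obstruction is the left side of a rule. Under (2), take the rules that send each obstruction to the geodesic with the same value. The irreducible words are then the geodesics, which gives (1).

The ideal $I_S$ is spanned by the non-geodesic words and the differences of geodesic words with equal values. It is therefore generated by words exactly when $S$ is geodetic, and in that case the obstructions are its minimal generators.
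\end{proof}

We use the known necessary conditions in the following form.

\begin{thm}\label{thm:known}
Let $G$ be a group presented by a finite convergent length-reducing system.
\begin{enumerate}
\item \textnormal{\cite{Die87}} $G$ is context-free, and hence virtually free by \cite{MS83,Dun85}.
\item \textnormal{\cite[Corollary~2.4]{MO88}} The centralizer of each element of infinite order in $G$ is infinite cyclic.
\end{enumerate}
\end{thm}

\subsection{Virtually free groups and trees}

A \defn{road} in a tree is an oriented path without backtracking. We write $|R|$ for the length of a road $R$ and $\overline R$ for its reverse. Subroads inherit the orientation.

\begin{lem}\label{lem:tree}
Let $\Gamma$ be finitely generated, virtually free and not virtually cyclic, with no subgroup $\ZZ\times C_p$. Then $\Gamma$ acts on a locally finite tree $T$ with all valencies at least $3$, with finite vertex stabilizers and finitely many orbits of edges. Moreover, there are integers $k,c\geq2$ such that:
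\begin{enumerate}
\item only the identity fixes a road of length $k$ pointwise;
\item for any oriented edges $e,f$, some road of length between $2$ and $c$ begins with $e$ and ends with a translate of $f$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{KPS73}, $\Gamma$ acts on a locally finite tree with finite stabilizers and finite quotient. Pass to the minimal invariant subtree, which is not a line, and suppress its vertices of valency $2$. We allow inversions.

(1) There are finitely many orbits of pairs $(g,e)$ in which $g\neq1$ fixes the oriented edge $e$. Let $k$ exceed their number. If $g\neq1$ fixes a road of length $k$, then the road has edges $e\neq e'$ such that $he=e'$ and $hgh^{-1}=g$ for some $h$. The edges $e,e'$ point the same way, so $h$ has infinite order. Then $h$ and a suitable power of $g$ generate $\ZZ\times C_p$, a contradiction.

(2) The quotient of $T$ by a free subgroup of finite index is a finite connected graph with all valencies at least $3$. In such a graph, every oriented edge can be reached from every oriented edge by a nontrivial walk without backtracking.
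\end{proof}

A \defn{connector} is a road of length at most $c$. By (2), any nontrivial road can be prolonged by a connector followed by a translate of any prescribed road. The next lemma is a standard small cancellation count.

\begin{lem}\label{lem:marker}
There are an integer $a\geq10\max\{k,c\}$ and a road $M$ of length $2a$ such that $gM$ and $M$ have fewer than $a/10$ unoriented edges in common for every $g\neq1$.
\end{lem}

\begin{proof}
Let $a=30r$ with $r$ large. If a road $M$ of length $2a$ fails, then some $g\neq1$ maps a segment $J\subseteq M$ of length $3r$ into $M$. We claim that $M$ has two edge-disjoint segments of length $r$ that are translates of each other.

If $g$ reverses the direction, it acts on $J$ as a reflection of $M$, and one end third of $J$ is edge-disjoint from its image. Otherwise $g$ shifts $J$ along $M$ by some $s$, and $s\neq0$ by Lemma~\ref{lem:tree}(1). We may assume $s>0$. Apply $g^j$ to the first third of $J$, with $j$ minimal such that $js\geq r$. This proves the claim.

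Now choose $M$ by a random walk without backtracking, and let $h$ bound the orders of the vertex stabilizers. Fix the places of two such segments and their relative direction. Given the walk up to the start of the later segment, at most $h$ continuations make it a translate of the earlier one, and each has probability at most $2^{-r}$. So $M$ fails with probability at most $8a^2h2^{-r}<1$.
\end{proof}

\section{Elementary constructions on weighted alphabets}\label{sec:elem}

\subsection{Subdivision versus free product}

\begin{prop}\label{prop:subdivide}
Let $S$ be a geodetic alphabet for $\Gamma$ with integer weights and finitely many obstructions, and put $n=\sum_{s\in S}(w(s)-1)$. Then $\Gamma*F_n$ is presented by a finite convergent length-reducing system.
\end{prop}

\begin{proof}
Let $Y$ be the Cayley digraph of $\Gamma$ with each $s$-edge subdivided into $w(s)$ edges, labeled $s_1,\dots,s_{w(s)}$. Consider a path in $Y$ without repeated vertices. Either it stays inside one subdivided edge, or its portions before the first and after the last original vertex are forced by its endpoints. Hence $Y$ has unique shortest paths. Also, such a path is shortest if its portion between those two original vertices is shortest.

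Adjoin the letters $s_i$ to $\Gamma$, subject to $s_1\cdots s_{w(s)}=s$. The resulting group is $\Gamma*F_n$, where $F_n$ has the basis $s_1\cdots s_i$ with $s\in S$ and $1\leq i<w(s)$. Its Cayley digraph on the letters $s_i$ is the edge-disjoint union of the translates of $Y$. The incidence graph between these translates and the vertices is a tree. Indeed, it is the Bass--Serre tree of the graph of groups with two vertices, carrying $\Gamma$ and $1$, joined by $n+1$ edges with trivial groups. So the new alphabet, with all weights $1$, is geodetic.

An obstruction that repeats a vertex is a closed path, and is one letter followed by the geodesic for its inverse. Any other obstruction lies in one translate of $Y$. By the first paragraph it begins and ends at original vertices, so it is the subdivision of an obstruction of $S$. Thus there are finitely many obstructions, and Proposition~\ref{prop:dict} applies.
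\end{proof}

\subsection{Monomial versus finitely presented}

\begin{lem}\label{lem:ladder}
A geodetic weighted alphabet for a hyperbolic group has finitely many obstructions.
\end{lem}

\begin{proof}
Take integer weights. Let $x$ be an obstruction and $z$ the geodesic with the same value, both viewed as paths from $1$. No interior vertex of $x$ lies on $z$. Otherwise $x$, being a product of two geodesics meeting at that vertex, would have the same weight as $z$.

The distance $d$ is bi-Lipschitz to a word metric. By the Morse lemma \cite[III.H.1.7]{BH99}, there is a constant $D$ such that each vertex of $x$ is within $d$-distance $D$, in both directions, of a vertex of $z$. Suppose that $x$ is very long. Choose many interior vertices $\alpha_1,\alpha_2,\dots$ of $x$ with $|\alpha_{i+1}|>|\alpha_i|+3D$, and corresponding vertices $\beta_i$ of $z$. The $\beta_i$ occur on $z$ in this order. For $i<j$, the integer
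\[
F(i,j)=|\alpha_i|+d(\alpha_i,\beta_j)-|\beta_j|
\]
lies in $[0,2D]$. By Ramsey's theorem, $F$ is constant on the pairs from some four indices, which we rename $1,2,3,4$.

The equality $F(1,4)=F(3,4)$ shows that the geodesic from $\alpha_1$ to $\beta_4$ follows $x$ as far as $\alpha_3$. The equality $F(1,4)=F(1,2)$ shows that it passes through $\beta_2$. But $d(\alpha_1,\beta_2)\leq d(\alpha_1,\alpha_2)+D<d(\alpha_1,\alpha_3)$. So $\beta_2$ is an interior vertex of $x$, a contradiction.
\end{proof}

\subsection{Ties near the ends}

It is enough to make geodesics unique away from their ends.

\begin{lem}\label{lem:ends}
Let $S$ be a weighted alphabet for $\Gamma$ whose letters are divided into \defn{regular} and \defn{irregular} ones, and let $n\geq1$. Suppose that
\begin{itemize}
\item[(a)] two geodesic words in regular letters with the same value are equal;
\item[(b)] no irregular letter in a geodesic word has at least $n$ letters on each side.
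\end{itemize}
Then $\Gamma$ has a geodetic weighted alphabet.
\end{lem}

\begin{proof}
Take integer weights. The \defn{reach} of an irregular letter in a word consists of that letter and the $n$ letters on either side, as far as they exist. A \defn{block} is a geodesic word that contains an irregular letter and in which any two consecutive letters lie in a common reach. By (b), a geodesic has at most $2n$ irregular letters. So there are finitely many blocks $b_1,b_2,\dots$. Let $\sigma(b)$ be the sum of the lengths of the reaches in $b$.

Fix a rational $\eta$ with $0<\eta<1/((2n+2)(4n+2))$. Let $S'$ consist of the regular letters, with their old weights, and of one letter for each block $b_i$, with the value of $b_i$ and the positive weight
\[
w(b_i)-\eta\bigl(\sigma(b_i)+3^{-i}/2n\bigr).
\]
A word over $S'$ expands to a word $x$ over $S$. If $x$ has $j$ irregular letters, the total discount is at most $\eta(2n+2)j$. Every subword of $x$ with $2n+1$ irregular letters is non-geodesic. So if $x$ is not geodesic, its weight exceeds the minimum by at least $\max\{1,\lfloor j/(2n+1)\rfloor\}$, which is more than the discount. Hence $S'$-geodesics expand to $S$-geodesics.

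Among the factorizations of an $S$-geodesic $x$ into blocks and regular letters, exactly one cuts no reach. It has the strictly largest total $\sigma$, and so the largest discount, because the terms $3^{-i}/2n$ sum to at most $1/3$. By (b), every reach contains the first or the last letter of $x$. So this factorization has at most two blocks, each a prefix or a suffix of $x$.

Consider two $S'$-geodesics with the same value. Their discounts agree, so the terms $3^{-i}/2n$ show that they use the same blocks. If one of them is a single block, then so is the other, since their expansions have the same weight. Otherwise, each block either is a prefix and ends with $n$ regular letters, or is a suffix and begins with $n$ regular letters. By (b), no block both begins and ends with $n$ regular letters. So the same blocks occupy the same ends in the two words, and the remaining parts agree by (a).
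\end{proof}

\section{A weighted digraph over the tree}\label{sec:X}

We fix $\Gamma,T,k,c,a,M$ as in Lemmas~\ref{lem:tree} and~\ref{lem:marker}. The digraph $X$ built in this section has \emph{steps}, which slide a short window along a road, and \emph{jumps}, which make travel near a translate of $M$ cheap. The jumps will undercut every path created by identifying the orbits.

\subsection{States and keys}

A \defn{station} of a road $R$ is a subroad of $R$ that is a translate of $M$. By Lemma~\ref{lem:marker}, the midpoints of distinct stations are more than $a$ apart. These midpoints cut $R$ into \defn{pieces}. A piece is \defn{short} if its length is at most $5a$, \defn{long} if its length exceeds $7a$, and \defn{medium} otherwise.

\begin{dfn}
The vertices of $X$, called \defn{states}, are of two kinds.
\begin{itemize}
\item An \defn{ordinary} state is a road of length $k+1$. Its \defn{front} is its last edge, its \defn{rear} is the edge before that, and its \defn{center} is the vertex between the two.
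\item A \defn{marked} state is a translate of $M$. Its center is its midpoint, and its rear and front are its first and second halves.
\end{itemize}
We write $R(u,v)$ for the road from the center of $u$ to the center of $v$. The pair $(u,v)$ is \defn{aligned} if $R(u,v)$ begins with the front of $u$ and ends with the rear of $v$.
\end{dfn}

The group $\Gamma$ acts freely on the states, with finitely many orbits. Put $N=606a$. We choose orbit representatives $u_0,\dots,u_m$, with $u_0$ marked, as follows.

Fix a vertex $o$ of $T$ and distinct edges $f_0,\dots,f_m$ at a common distance from $o$, oriented away from $o$. Take a state $u_i$ in the $i$-th orbit. Starting at its center, along an edge that does not belong to $u_i$, build a road $L_i$ by repeating the pattern
\[
\text{connector},\ M,\ \text{connector},\ M,\ \text{connector},\ \overline M
\]
$N+1$ times, with each $M$ and $\overline M$ suitably translated. Prolong $L_i$ by a connector and a translate of $\overline f_i$. Finally, translate the whole configuration so that this last edge is $\overline f_i$ itself.

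The road $K_i$ from the center of $u_i$ to $o$ is called the \defn{key} of $u_i$. For $i\neq j$, the road $W_{ij}=R(u_i,u_j)$ begins with $L_i$ and ends with $\overline L_j$.

\begin{lem}\label{lem:key}
\begin{enumerate}
\item Let $R$ be a road ending with the rear of $u_0$. The stations of $RL_0$ not contained in $R$ are the $2N+2$ displayed copies of $M$. The pieces between them are short, and the first midpoint is within $N/101$ of the center of $u_0$.
\item Let $R$ be a road beginning with the front of $u_0$. The stations of $\overline L_0R$ not contained in $R$ are the reverses of the $N+1$ displayed copies of $\overline M$. The pieces between them are medium, and the last midpoint is within $N/101$ of the center of $u_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a station not contained in $R$. If it contains at least $a/10$ edges of $R$, then it equals $u_0$ by Lemma~\ref{lem:marker}. This is impossible, since $L_0$ branches off $u_0$ at its center. So it shares at least $a/10$ edges with a displayed copy, and therefore coincides with that copy, traversed in the direction of $M$.

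Connectors have length at most $a/10$. Hence the pieces in (1) have length at most $4.2a$, and those in (2) have length between $6a$ and $6.3a$. The two midpoints in question are within $6a=N/101$ of the center of $u_0$.
\end{proof}

\subsection{Moves}

Fix an integer $B\geq|W_{ij}|+8a$ for all $i\neq j$, and put $\eps=1/(1000B)$. Note that $B>N$.

\begin{dfn}
The edges of $X$, called \defn{moves}, are the following aligned pairs $e=(u,v)$. We write $R(e)=R(u,v)$.
\begin{itemize}
\item A \defn{step} is a pair of ordinary states with $|R(e)|=1$. Its weight is $1$.
\item A \defn{jump} is a pair with $\mu\in\{1,2\}$ marked members such that the pieces of $R(e)$ are
\[
y_1,\dots,y_t,\ x,\ z_1,\dots,z_{t'}\qquad(0\leq t,t'\leq N),
\]
with all $y_i$ medium and all $z_i$ short. We require that $t=0$ if $u$ is ordinary, that $t'=0$ if $v$ is ordinary, and that $x$ is long if $\mu=2$ and $t+t'>0$. These conditions determine $x$. The weight is
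\[
2\bigl(|x|-A\bigr)^++\frac{2-\mu}{4}+\eps,\qquad\text{where }A=\mu B+\frac{t+t'}{101}.
\]
\end{itemize}
A move is \defn{irregular} if $v$ is ordinary and its first $k$ edges are not the last $k$ edges of the road formed by $u$ up to its center followed by $R(e)$. The weight of an irregular move is increased by $\eps$. All other moves are \defn{regular}.
\end{dfn}

We write $\delta(u,v)$ for the least weight of a path from $u$ to $v$ in $X$. The roads of the moves in a path concatenate to a road, and each interior marked state of the path is a station of that road.

A \defn{hop} is a jump between two marked states whose road is a single piece of length at most $2B$. It has weight $\eps$. Consecutive stations of a road at distance at most $2B$ are joined by a hop. Each sequence of hops used below has at most $5B$ terms, so its weight, together with two further summands $\eps$, is less than $1/100$.

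\begin{lem}\label{lem:fill}
\begin{enumerate}
\item If $(u,v)$ is aligned, and either $|R(u,v)|>2a$ or both states are ordinary, then $\delta(u,v)\leq|R(u,v)|+1$.
\item A jump with $|x|\geq A+4$ is not a shortest path.
\end{enumerate}
\end{lem}

\begin{proof}
Steps along a road can be chosen regular, except possibly the last one when its target is prescribed. For (1), use such steps, with a jump of length $a$ at each marked end.

For (2), if $u$ is marked, use a jump over $y_1,\dots,y_t$ and the first $\lfloor B+t/101\rfloor$ edges of $x$. If $v$ is marked, treat that end likewise. Cover the rest by steps. The total weight is at most $|x|-A+2+\frac12+3\eps<2(|x|-A)$.
\end{proof}

Discarding the jumps in (2) does not change $\delta$, so we may still use them in upper bounds. The remaining moves have bounded length and form finitely many orbits.

\begin{lem}\label{lem:half}
Let $e=(u,v)$ be a move with $v$ ordinary, and let $R$ be a road beginning with $R(e)$. Let $q$ be a station of $R$ but not of $R(e)$, whose midpoint is not more than $B-1$ past the center of $v$. Then
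\[
\delta(u,q)\leq w(e)-\tfrac18 .
\]
Symmetrically, let $u$ be ordinary and let $R$ end with $R(e)$. If $q$ is a station of $R$ but not of $R(e)$, whose midpoint is not more than $B-1$ before the center of $u$, then $\delta(q,v)\leq w(e)-\frac18$.
\end{lem}

\begin{proof}
Let $q_1$ be the first station of $R$ that is not a station of $R(e)$. It comes after all stations of $R(e)$, and hops lead from $q_1$ to $q$.

If $e$ is a step, then $(u,q_1)$ is a jump of weight $\frac14+\eps$, whereas $w(e)\geq1$. If $e$ is a jump with pieces $y_1,\dots,y_t,x$, then $R(u,q_1)$ has pieces $y_1,\dots,y_t,x'$ with $|x'|\leq|x|+B$. If $x'$ is long, then $(u,q_1)$ is a jump in which $A$ has grown by $B$ and $\mu=2$. Its weight is at most $w(e)-\frac14$. If $x'$ is not long, hops lead from $u$ to $q_1$, whereas $w(e)>\frac14$. In each case the bound follows.

The second statement is proved in the same way, with the $z_i$ in place of the $y_i$. The last move may now be irregular, which adds $\eps$.
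\end{proof}

\subsection{Shortest paths}

\begin{lem}\label{lem:irregular}
In a shortest path of $X$, an irregular move is followed by fewer than $k$ moves.
\end{lem}

\begin{proof}
Let $e_0,\dots,e_k$ be a path with $e_0$ irregular. Change the ordinary targets of $e_0,\dots,e_{k-1}$ in turn, keeping their centers, rears and fronts, so that these moves become regular. This affects the weights only through irregularity. If $e_1,\dots,e_k$ were all regular and the target of $e_k$ is ordinary, then the first $k$ edges of that target lie on the road of the path, so $e_k$ stays regular. Hence the number of irregular moves drops in every case.
\end{proof}

\begin{prop}\label{prop:unique}
Between two states there is at most one shortest path consisting of regular moves.
\end{prop}

\begin{proof}
Consider such a path $\alpha$. Its road $R$ is determined by its endpoints, and $\alpha$ is determined by the centers and kinds of its states.

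\emph{Step 1. Every station $q$ of $R$ is a state of $\alpha$ or a station of the road of one move.} Otherwise some state of $\alpha$ has its center in the interior of $q$. All such states are ordinary, because stations are more than $a$ apart. Let $(u,y)$ be the move into the first of them and $(y',v)$ the move out of the last. By Lemma~\ref{lem:half}, a path from $u$ to $v$ through $q$ is lighter than this part of $\alpha$, a contradiction.

Call a piece of $R$ \defn{closed} if it is not long and each of its ends is the center of a station or of a marked endpoint of $\alpha$. Call the other pieces \defn{open}. By Step 1, the pieces $y_i$ and $z_i$ of each jump of $\alpha$ are closed pieces of $R$, and its part $x$ lies in a single piece of $R$.

\emph{Step 2. No ordinary state of $\alpha$ is centered in a closed piece.} Otherwise $\alpha$ covers that piece by a jump to an ordinary state, some steps, and a jump from an ordinary state. These moves have weight more than $\frac12$. Together they cover at most $2N+1$ pieces, all closed, so hops would be lighter.

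\emph{Step 3.} Each open piece is thus covered by a subpath that also covers $t$ medium closed pieces just before it and $t'$ short closed pieces just after it. Every other move of $\alpha$ is a hop over a closed piece. We claim that $t$ and $t'$ are as large as possible subject to $t,t'\leq N$.

Suppose that $t<N$ and the preceding piece is closed and medium. It is the last piece of the preceding move, and it is not one of the $z_i$ of that move, so that move is a hop. Merging the hop with the next jump saves at least $\eps$. The argument for $t'$ is symmetric. Hence the endpoints of all these subpaths are determined by those of $\alpha$.

\emph{Step 4. Each of these subpaths is determined by its endpoints.} Let the open piece have length $\ell$, and put $A_1=B+t/101$ and $A_2=B+t'/101$. Since $101$ is odd, there is a unique integer $\ell_i^*$ nearest to $A_i$.

Suppose that both endpoints are marked. A single jump has weight $2(\ell-A_1-A_2)^++\eps$. Any other candidate consists of a jump covering $\ell_1$ edges of the open piece, then $\ell-\ell_1-\ell_2$ steps, then a jump covering $\ell_2$ edges. Using $2s^+=|s|+s$, its weight is
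\[
\ell-A_1-A_2+|\ell_1-A_1|+|\ell_2-A_2|+\tfrac12+2\eps .
\]
If there are no steps, this is heavier than the single jump. If there is a step, minimality forces $\ell_i=\ell_i^*$ for $i=1,2$. The two remaining candidates have different weights, since these differ by $\eps$ modulo $\frac1{202}\ZZ$.

If exactly one endpoint is marked, the subpath consists of one jump and some steps. The same computation shows that the jump covers $\min\{\ell,\ell_i^*\}$ edges of the open piece. If neither endpoint is marked, there are only steps.
\end{proof}

\section{Monomial distance algebras}\label{sec:main}

\subsection{Identifying the orbits}

Define an equivariant map $\pi$ from the states to $\Gamma$ by $\pi(gu_i)=g$. Let $S$ consist of the following letters.
\begin{itemize}
\item There is a \defn{light} letter for each orbit of moves $(u,v)$ that were not discarded. It has value $\pi(u)^{-1}\pi(v)$ and the weight of the move.
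\item There is a \defn{heavy} letter for each of the finitely many elements $\pi(u)^{-1}\pi(v)$ such that $u$ and $v$ have the same center. All heavy letters have the same weight $P$, chosen below.
\end{itemize}
Any two states are joined by two heavy letters with steps in between, so $S$ is a weighted alphabet for $\Gamma$.

Read from a given element of $\Gamma$, a word in light letters determines a sequence of moves. The target of each move has the same image under $\pi$ as the source of the next, but the two states may differ. The following lemma shows that this never happens in a geodesic.

\begin{lem}\label{lem:switch}
Let $e=(u,u_i)$ and $e'=(u_j,v)$ be moves with $i\neq j$. Then $\delta(u,v)<w(e)+w(e')$.
\end{lem}

\begin{proof}
The concatenation $R(e)W_{ij}R(e')$ is a road, because keys branch off their states. Let $q$ be the $(N+1)$-th displayed copy of $M$ in $L_i$, and let $q'$ be the reverse of the last displayed copy of $\overline M$ in $L_j$. These are stations of the road, $q$ precedes $q'$, and hops give $\delta(q,q')<\frac1{100}$.

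If $i\neq0$, then $\delta(u,q)\leq w(e)-\frac18$ by Lemma~\ref{lem:half}. We claim that if $i=0$, then
\[
\delta(u,q)\leq w(e)+\tfrac1{30}.
\]
In this case $e$ is a jump, with pieces $y_1,\dots,y_t,x,z_1,\dots,z_{t'}$.

If $t'\geq1$, let $q_0$ be the last station of $R(e)$. Then $(u,q_0)$ is a jump with $t'-1$ in place of $t'$, so its weight is at most $w(e)+\frac2{101}$. Hops lead from $q_0$ to $q$, and the claim follows.

If $t'=0$, then by Lemma~\ref{lem:key}(1) the pieces of $R(u,q)$ are $y_1,\dots,y_t,x'$ followed by $N$ short pieces, where $|x'|\leq|x|+N/101$. If $u$ is ordinary or $x'$ is long, then $(u,q)$ is a jump in which $A$ has grown by $N/101$. Its weight is at most $w(e)$. Otherwise hops lead from $u$ to $q$. This proves the claim.

Symmetrically, $\delta(q',v)\leq w(e')-\frac18$ if $j\neq0$. If $j=0$, then $\delta(q',v)\leq w(e')+\frac1{30}$, by the same argument with Lemma~\ref{lem:key}(2) and the medium pieces. At least one of $i,j$ is nonzero, and $-\frac18+\frac1{30}+\frac1{100}<0$.
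\end{proof}

Consequently, every nonempty geodesic word in light letters spells a shortest path of $X$. Call a letter \defn{irregular} if it is heavy or comes from an irregular move.

\begin{cor}\label{cor:a}
The alphabet $S$ satisfies condition \textnormal{(a)} of Lemma~\ref{lem:ends}.
\end{cor}

\begin{proof}
A nonempty geodesic word in regular letters with value $g$ spells a path from some $u_i$ to some $gu_j$. If $R$ is the road of this path, then $\overline K_i\,R\,(gK_j)$ is the road from $o$ to $go$. It passes through $f_i$ and through $g\overline f_j$, so $g$ determines $i$ and $j$. Now apply Proposition~\ref{prop:unique}.
\end{proof}

\subsection{Heavy letters}

Consider a word $\alpha_0h_1\alpha_1\cdots h_r\alpha_r$, read from $g$ to $g'$, in which the $h_i$ are heavy and each $\alpha_i$ is empty or spells a path of $X$. Choose states $u,v$ with $\pi(u)=g$ and $\pi(v)=g'$, and put $R=R(u,v)$. Let $\omega_i$ be the smaller of $w(\alpha_i)$ and the number of edges that the road of $\alpha_i$ shares with $R$.

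\begin{lem}\label{lem:estimate}
There is a constant $C$, independent of $P$ and of the word, such that
\[
d(g,g')\leq2P+\sum_i\omega_i+C(r+1).
\]
If $(u,v)$ is aligned and $|R|>2a$, the term $2P$ can be omitted.
\end{lem}

\begin{proof}
Suppose first that $(u,v)$ is aligned, and that $|R|>2a$ or both states are ordinary. Two states have centers at bounded distance if their images under $\pi$ agree or differ by a heavy letter. So the two ends of $R$ are connected by a chain of at most $2r+3$ roads, each of bounded length or the road of some $\alpha_i$. Since $T$ is a tree, $R$ is a concatenation of subroads of these roads, each used at most once.

Take the subroads that come from an $\alpha_i$ with $\omega_i=w(\alpha_i)$. In each, keep the moves of $\alpha_i$ that lie inside it at distance more than $2a$ from both of its ends. The rest of $R$ consists of at most $r+2$ stretches. Moves have bounded length, so the total length of these stretches is at most the sum of the other $\omega_i$ plus a bounded multiple of $r+1$. Each stretch joins an aligned pair and is longer than $2a$, unless it is all of $R$. Filling the stretches by Lemma~\ref{lem:fill}(1) gives the bound without $2P$.

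In general, two heavy letters replace $u,v$ by an aligned pair of ordinary states with the same centers. If $R$ is trivial, one heavy letter joins $g$ to $g'$.
\end{proof}

Fix an integer $P>4C$.

\begin{prop}\label{prop:b}
The alphabet $S$ satisfies condition \textnormal{(b)} of Lemma~\ref{lem:ends} for some $n$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:switch}, every geodesic word has the form above. Its weight is $rP+\sum_iw(\alpha_i)$. Lemma~\ref{lem:estimate} gives $(r-2)P\leq C(r+1)$, so $r\leq2$.

Choose $n_0$ with $n_0\eps>2P+3C+2a$. Suppose that a heavy letter in a geodesic has at least $2n_0+1$ letters on each side. Passing to a subword, we may assume that $r\in\{1,2\}$ and that $\alpha_0$ and $\alpha_r$ have $n_0$ letters each. Let $u$ be the first state of $\alpha_0$ and $v$ the last state of $\alpha_r$.

If $(u,v)$ is aligned and $|R|>2a$, then Lemma~\ref{lem:estimate} gives $P\leq3C$, which is false. Otherwise $\omega_0\leq2a$ or $\omega_r\leq2a$. The lemma then gives $n_0\eps\leq2P+3C+2a$, which is also false.

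So every heavy letter has at most $2n_0$ letters on one side. By Lemma~\ref{lem:irregular}, fewer than $k$ letters separate an irregular light letter from the next heavy letter or from the end of the word. Hence (b) holds with $n=2n_0+k+1$.
\end{proof}

\subsection{The characterization}

\begin{thm}\label{thm:main}
Conditions \textnormal{(1)--(5)} of Theorems~\ref{thm:A} and~\ref{thm:B} are equivalent.
\end{thm}

\begin{proof}
$(1)\Leftrightarrow(2)$: This is Proposition~\ref{prop:dict}.

$(1)\Rightarrow(4)$: Combine Propositions~\ref{prop:dict} and~\ref{prop:subdivide}.

$(4)\Rightarrow(5)$: A free factor of a finitely generated group is a finitely generated subgroup.

$(5)\Rightarrow(3)$: By Theorem~\ref{thm:known}, the ambient group is virtually free and contains no $\ZZ\times C_p$. Both properties pass to subgroups.

$(3)\Rightarrow(1)$: Suppose first that $\Gamma$ is virtually cyclic. If it is infinite, it has a finite normal subgroup with quotient $\ZZ$ or $C_2*C_2$. This subgroup is centralized by an element of infinite order, so it is trivial. Thus $\Gamma$ is finite, $\ZZ$ or $C_2*C_2$. Geodetic alphabets with all weights $1$ are given by $\Gamma\setminus\{1\}$, by $\{\pm1\}$ and by the two standard involutions, respectively.

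If $\Gamma$ is not virtually cyclic, then Corollary~\ref{cor:a}, Proposition~\ref{prop:b} and Lemma~\ref{lem:ends} give a geodetic weighted alphabet. In both cases $\Gamma$ is hyperbolic, so the alphabet has finitely many obstructions by Lemma~\ref{lem:ladder}. Proposition~\ref{prop:dict} gives (1).
\end{proof}

\begin{cor}
The class of groups presented by finite convergent weight-reducing systems is closed under finitely generated subgroups. In particular, it is closed under free factors and subgroups of finite index.
\end{cor}

\begin{proof}
Condition (3) passes to finitely generated subgroups.
\end{proof}

For a particular group, a much smaller alphabet may suffice.

\begin{eg}
Let $\Gamma=\mathrm{PGL}_2(\ZZ)=\langle r,s,t\mid r^2,s^2,t^2,(rs)^2,(st)^3\rangle$. Give the three nontrivial elements of $V=\langle r,s\rangle$ weight $1$, and give $t$ weight $2$. Take as rules the multiplication table of $V$ together with
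\[
tt\to1,\qquad tst\to sts .
\]
The system is weight-reducing. The overlaps inside $V$ resolve, and $ttt$, $ttst$, $tstt$, $tstst$ resolve to $t$, $st$, $ts$, $s$, respectively. So it is convergent, and Proposition~\ref{prop:subdivide} gives a length-reducing system for $\Gamma*\ZZ$.

Neither group is plain. In a plain group, two finite subgroups with a common nontrivial element generate a finite group, whereas $V$ and $\langle s,t\rangle$ generate $\Gamma$. By contrast, $\mathrm{SL}_2(\ZZ)$ contains $\ZZ\times C_2$, so it satisfies none of the conditions of Theorem~\ref{thm:main}.
\end{eg}

\end{document}
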